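# Model checking parse trees with one search and one reduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boral and Schmitz determined the complexity of deciding whether some parse tree of a word satisfies a formula of propositional dynamic logic. The problem is EXPTIME-complete in general, PSPACE-complete for acyclic grammars and for ε-free grammars, and NP-complete for grammars with both properties. We give a short, elementary proof of the whole classification, with all of its restrictions on the hard instances. The four upper bounds come from searching one tree automaton. The four lower bounds come from one formula with two conjuncts.

## 1. Introduction

### The theorem

Trees are finite and ordered, with one label per node. The *height* of a tree is the largest number of nodes on a branch. Propositional dynamic logic on trees (PDL) has formulas and paths

$$\varphi ::= p\mid\top\mid\neg\varphi\mid\varphi\wedge\varphi\mid\langle\pi\rangle\varphi,\qquad
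\pi ::= {\downarrow}\mid{\rightarrow}\mid\varphi?\mid\pi;\pi\mid\pi+\pi\mid\pi^*\mid\pi^{-1}.$$

Paths denote relations on nodes. Here $\downarrow$ leads to any child, $\rightarrow$ leads to the next sibling, and $\varphi?$ stays in place provided $\varphi$ holds. The other operations are composition, union, reflexive transitive closure and converse.

An atom $p$ holds at the nodes labelled $p$. The *diamond* $\langle\pi\rangle\varphi$ holds at $v$ if $\pi$ leads from $v$ to a node where $\varphi$ holds. We put $[\pi]\varphi=\neg\langle\pi\rangle\neg\varphi$. A tree satisfies a formula if its root does. A formula is *downward core* if its paths are built from $\downarrow$, $\downarrow^*$ and tests by composition and union.

A context-free grammar $G=(N,\Sigma,P,S)$ is *acyclic* if it has no derivation $A\Rightarrow^+A$. It is *ε-free* if it has no production $A\to\varepsilon$. In a parse tree, such a production gives $A$ a single child, a leaf with a special label $\mathsf e$ whose yield is empty.

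*Parse forest model checking* (PFMC) asks, given $G$, a word $w$ and a formula $\varphi$, whether some parse tree of $w$ in $G$ satisfies $\varphi$.

**Theorem (Boral and Schmitz [4]).** *PFMC has the following complexity under logarithmic-space reductions. All four lower bounds hold for downward core formulas.*

| | Grammars | Complete for | Hard even with |
|---|---|---|---|
| (a) | all | EXPTIME | $G$ and $w$ fixed |
| (b) | acyclic | PSPACE | $w$ fixed |
| (c) | ε-free | PSPACE | $G$ and $w$ fixed |
| (d) | acyclic and ε-free | NP | $G$ fixed |

### Previous work

The only proof of this classification that I know is the original one. It uses the following ingredients.

| | Upper bound in [4] | Lower bound in [4] |
|---|---|---|
| (a) | Known decision procedures for PDL on trees [1, 5] | Two-player corridor tiling, with a binary move counter |
| (b) | Non-recursive document type definitions (DTDs), string encodings of trees, two-way alternating parity automata extending those of [3], and Serre's emptiness theorem [13] | A hardness result of Benedikt, Fan and Geerts [3] |
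| (c) | Binarization, rotation of unary chains into sibling sequences, translation of the formula, and then the machinery of (b) | Linear bounded automata |
| (d) | A size bound and a known model-checking algorithm | 3SAT |

For fragments of PDL, polynomial-space bounds on trees of bounded depth appear in [2, 3], and a direct translation into tree automata appears in [10].

### What is new

The contribution is a simpler proof of the same theorem.

1. **One search.** A single stack procedure gives the upper bounds (b), (c) and (d). Its stack is bounded both by the height of the tree and by its number of leaves. Acyclicity bounds the first quantity and ε-freeness bounds the second. The usual emptiness test on the same automaton gives (a). We need no parity automata, string encodings, grammar normal forms or rotations.
2. **One reduction.** A single formula gives all four lower bounds. The grammar only supplies room for a computation: ε-productions allow it to branch freely, and cycles allow it to run for unbounded time.

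Section 4 obtains the two other completeness results of [4], on recognition and on non-recursive DTDs, from the same lemmas.

We use only the following textbook facts.

- A regular expression can be converted in polynomial time into a nondeterministic finite automaton (NFA) of linear size, with empty transitions, one initial state and one final state.
- Nondeterministic polynomial space equals PSPACE [12].
- Alternating polynomial time equals PSPACE, and alternating polynomial space equals EXPTIME [7].
- Each of NP, PSPACE and EXPTIME has a complete language under logarithmic-space reductions.

Several ideas are borrowed, although we prove what we need. Summarizing two-way walks by relations on states goes back to Shepherdson [14], and is used on trees in [6, 9, 15]. Turning diamonds into closed walks follows ten Cate and Lutz [6]. Checking computations through three-letter windows follows Meyer and Stockmeyer [11], and encoding alternation in PDL follows Fischer and Ladner [8].

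## 2. Upper bounds

A *tree automaton* has finitely many states, a start state, and rules $(q,a,q_1,q_2)$. Here $q$ is a state, $a$ is a label, and each of $q_1,q_2$ is a state or $\mathrm{nil}$. The automaton *accepts* a tree if states can be assigned to the nodes so that the root gets the start state and, at every node $v$,

$$(\text{state of }v,\ \text{label of }v,\ \text{state of its first child},\ \text{state of its next sibling})$$

is a rule. A missing node is recorded as $\mathrm{nil}$.

### From formulas to automata

**Lemma 1.** *For every formula $\varphi$ there is a tree automaton $\mathcal A_\varphi$ that accepts exactly the trees satisfying $\varphi$. Its states are strings of $O(|\varphi|^2)$ bits. Given $\varphi$ and a quadruple, one can test in polynomial time whether the quadruple is a rule. All rules for the start state have $q_2=\mathrm{nil}$.*

*Proof.* **Moves.** We use four moves: $\swarrow$ to the first child, its converse $\nearrow$, and the sibling moves $\rightarrow$ and $\leftarrow$. Push converses in $\varphi$ down to the atomic paths. Then replace $\downarrow$ by $\swarrow;\rightarrow^*$ and $\downarrow^{-1}$ by $\leftarrow^*;\nearrow$. The size grows only linearly.

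Call two nodes *neighbours*, written $u\sim v$, if a move leads from one to the other. Every non-root node is the first child or the next sibling of exactly one node, its *predecessor*. So the graph of $\sim$ is an undirected tree of degree at most three.

**Walks.** Since this graph is connected, a diamond $\delta=\langle\pi\rangle\psi$ holds at $v$ exactly when

$$\pi;\ \psi?;\ (\swarrow+\nearrow+\rightarrow+\leftarrow)^*$$

leads from $v$ back to $v$. Read this path as a regular expression whose letters are moves and tests. Take an NFA for it, with initial state $\iota$ and final state $f$. Its tests are proper subformulas of $\delta$. The NFAs for all the diamonds in $\varphi$, including those inside tests, have $O(|\varphi|)$ states in total.

Fix a tree and a diamond $\delta$. Define the following relations on the states of its NFA.

- $T_v$ consists of the empty transitions and the transitions on tests that hold at $v$.
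- For $u\sim v$, the relation $D_{uv}$ consists of the transitions on the move from $u$ to $v$.

A *walk* steps from $(u,p)$ to $(u,q)$ if $(p,q)\in T_u$, and to $(v,q)$ if $(p,q)\in D_{uv}$. Thus $\delta$ holds at $v$ exactly when there is a walk from $(v,\iota)$ to $(v,f)$.

For $u\sim v$, let $E_{uv}$ contain $(p,q)$ if some walk starts at $(u,p)$, steps at once to $v$, and first returns to $u$ in state $q$. Because the graph is a tree, this walk stays on $v$'s side of the edge until it returns from $v$. Cutting walks at their visits to $v$ gives

$$E_{uv}=D_{uv}\,;\Bigl(T_v\cup\bigcup_{x\sim v,\ x\ne u}E_{vx}\Bigr)^{*};\,D_{vu},\tag{1}$$

$$\delta\text{ holds at }v\iff(\iota,f)\in\Bigl(T_v\cup\bigcup_{x\sim v}E_{vx}\Bigr)^{*}.\tag{2}$$

**The automaton.** It guesses the relations $E$ and checks (1). The root has a special start state. The state of a node $v$ with predecessor $u$ consists of

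- a bit saying whether $v$ is the first child or the next sibling of $u$, and
- guesses for $E_{uv}$ and $E_{vu}$, for every diamond.

This takes $O(|\varphi|^2)$ bits.

The quadruple at $v$ shows the label of $v$, the moves available there, and the guesses on all edges at $v$. From it, compute a *claimed* truth value at $v$ for each subformula, innermost first. Atoms and Boolean connectives are evaluated as usual. Diamonds are evaluated by (2), using the guessed relations and the claimed values of the tests.

Declare the quadruple a rule if:

- each of its last two entries is nil or a non-start state with the appropriate bit;
- equation (1), with guessed relations and claimed tests, holds for every diamond and every neighbour $u$ of $v$;
- when its first entry is the start state, $\varphi$ is claimed true and its last entry is nil.

This test takes polynomial time.

**Correctness.** If the tree satisfies $\varphi$, guess the true relations. By (2) all claimed values are correct, and by (1) all checks succeed.

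Conversely, suppose that all checks succeed. We show by induction on subformulas that the claimed values are correct at all nodes. Only a diamond $\delta$ needs an argument. Its tests are claimed correctly by induction, so its guessed relations satisfy (1) with the true relations $T_v$.

Now (1) has only one solution. Indeed, it expresses $E_{uv}$ through the relations $E_{vx}$ with $x\neq u$, and $x$'s side of the edge $vx$ has fewer nodes than $v$'s side of the edge $uv$. Induction on this number shows that all guesses for $\delta$ are correct. By (2), so are its claimed values. In particular, $\varphi$ holds at the root. ∎

### The search

**Lemma 2.** *Given a formula $\varphi$ and an explicitly listed tree automaton $\mathcal B$, one can decide whether $\mathcal B$ accepts a tree satisfying $\varphi$:*

1. *in time $\mathrm{poly}(|\mathcal B|)\cdot2^{O(|\varphi|^2)}$;*
2. *in space $\mathrm{poly}(|\mathcal B|,|\varphi|,k)$, given $k$ such that every tree accepted by $\mathcal B$ has height at most $k$ or has at most $k$ leaves;*
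3. *in nondeterministic time $\mathrm{poly}(|\mathcal B|,|\varphi|,k)$, given $k$ such that every tree accepted by $\mathcal B$ has at most $k$ nodes.*

*Proof.* Consider the product of $\mathcal B$ and $\mathcal A_\varphi$. Its states are pairs of states. Its rules are pairs of rules with the same label and with nil in the same places. We must decide whether it accepts any tree. Its states have polynomial length, and its rules can be recognized in polynomial time. Its start rules create no sibling, so any finite, complete expansion of the start state by rules describes a single accepted tree.

For part 1, list all rules. Repeatedly mark a state $q$ if it has a rule $(q,a,q_1,q_2)$ in which each $q_i$ is nil or already marked. A state gets marked exactly when it has a finite, complete expansion. Answer yes if the start state gets marked.

For parts 2 and 3, use the following nondeterministic procedure, which never lists the product.

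> Put the start state on a stack. While the stack is nonempty, pop a state $q$, guess and verify a rule $(q,a,q_1,q_2)$, and push $q_2$ and then $q_1$, omitting nil. Accept when the stack is empty.

Its accepting executions traverse precisely the accepted trees, in preorder, with one iteration per node. Allowing at most $k$ iterations proves part 3.

When the state of a node $v$ is on top of the stack, the other entries belong to the next siblings of the proper ancestors of $v$. There is at most one for each proper ancestor. Moreover, all the nodes on the stack are roots of pairwise disjoint subtrees. Hence

$$\text{stack size}\ \le\ \min(\text{height},\ \text{number of leaves}).$$

Allowing at most $k$ stack entries and applying Savitch's theorem proves part 2. ∎

### Proof of the upper bounds

Let $n=|w|$, and write $w(i,j]$ for the factor $w_{i+1}\cdots w_j$. Regard an empty right-hand side as the one-letter word $\mathsf e$.

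The parse trees of $w$ are accepted by a standard automaton $\mathcal B$ of polynomial size. Its states are the triples $(\alpha,i,j)$, where $0\le i\le j\le n$ and $\alpha$ is $S$ or a nonempty suffix of a right-hand side. Such a state says that a node and its later siblings spell $\alpha$ and together yield $w(i,j]$. The start state is $(S,0,n)$. There is a rule $((X\alpha,i,j),X,q_1,q_2)$ whenever, for some $\ell$ with $i\le\ell\le j$, both of the following hold.

- Either $q_1=(\beta,i,\ell)$ for a production $X\to\beta$, or $q_1=\mathrm{nil}$ and $X\in\Sigma\cup\{\mathsf e\}$ has yield $w(i,\ell]$.
- Either $\alpha$ is nonempty and $q_2=(\alpha,\ell,j)$, or $\alpha$ is empty, $\ell=j$ and $q_2=\mathrm{nil}$.

Apply Lemma 2 to $\mathcal B$.

**(a)** Part 1 gives EXPTIME. It also gives polynomial time when $\varphi$ is fixed.

**(b)** If two nodes on one branch have the same nonterminal label $A$ and yields of the same length, then $A\Rightarrow^+A$. So for acyclic $G$ the height is at most $|N|(n+1)+1$. Part 2 gives PSPACE.

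**(c)** For ε-free $G$, every parse tree has $n$ leaves. Part 2 gives PSPACE.

**(d)** Under both assumptions, a parse tree has at most $n\,(|N|(n+1)+1)$ nodes. Part 3 gives NP. ∎

## 3. Lower bounds

### Computations written letter by letter

We use one-tape alternating Turing machines with two kinds of states.

- A *deterministic* state has exactly one transition for each scanned symbol. The transition may write and may move the head.
- A *choice* state is existential or universal. It has at most two successor states, and a step from it changes only the state.

Accepting states are universal states without successors. Rejecting states are existential states without successors. The machine is *nondeterministic* if its only universal states are accepting. Any machine can be put in this form with constant slowdown: read the symbol into the state, select a transition by binary choices, and perform it.

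An input is accepted if there is a finite tree of configurations, rooted at the initial one, in which a universal configuration has all its successors as children and every other configuration has exactly one successor as its child. We call this an *accepting computation tree*.

Fix such a machine $M$. Suppose that on input $x$ its head stays within the first $s\ge2$ cells, where $s$ is a polynomial in $|x|$. Write a configuration as a word of length $s$, with the scanned symbol $\sigma$ replaced by the pair $(q,\sigma)$, where $q$ is the state. Let $\Gamma$ consist of the tape symbols, these pairs, and a separator $\#$. This alphabet depends only on $M$.

Write a run as $\#K_0\#K_1\#K_2\#\cdots$, where $K_0$ is the initial configuration. Put

$$I=\#K_0\#,\qquad m=|I|=s+2.$$

Consider any letter after the prefix $I$. The $m$ letters before it begin with a triple $abc$, where $b$ is the previous content of the same cell (or the previous separator) and $a,c$ are the letters next to $b$. The possible values of the new letter form a set $\mathrm{Next}(abc)$:

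- If $b=\#$, the set is $\{\#\}$.
- If $b=(q,\sigma)$ with $q$ a choice state, it is $\{(q',\sigma):q'\text{ is a successor of }q\}$.
- Otherwise it contains just the content of that cell after one step. This is determined by $abc$, since only deterministic steps write or move the head. For triples that cannot occur, choose any letter.

Call $abc$ *universal* if $b$ contains a universal state.

A *transcript* is a finite $\Gamma$-labelled tree that begins with a non-branching path spelling $I$, and in which every node $v$ from the last node of that path downwards obeys the following rule.

> Let $abc$ be the first three of the last $m$ labels on the path from the root to $v$. If $abc$ is universal, then $v$ has one child for each letter of $\mathrm{Next}(abc)$, labelled by that letter. Otherwise $v$ has exactly one child, with a label in $\mathrm{Next}(abc)$.

Transcripts are exactly the accepting computation trees, written one letter at a time. To see this, suppose that a branch has just spelled $\#K\#$.

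- If $K$ is not universal and has a successor, the rule continues the branch with $K'\#$ for any one successor $K'$.
- If $K$ is universal and has successors, it does so for every successor. With two successors, the branch forks at the head cell.
- If $K$ is accepting, the branch ends just before the next copy of the head cell.
- If $K$ is rejecting, the rule cannot be obeyed at that point.

Thus **$M$ accepts $x$ if and only if a transcript exists.** Every node of a transcript has at most two children. If $M$ is nondeterministic, a transcript is a single path. If $M$ runs in time $\tau$, a transcript has height at most

$$h=(\tau+2)(s+1).$$

### The formula

For a word $u=u_1\cdots u_k$, let $\overline u$ be the path $u_1?;\downarrow;u_2?;\cdots;\downarrow;u_k?$. Let $\gamma=\bigvee_{d\in\Gamma}d$. Put

$$\theta_{abc}=\begin{cases}\bigwedge_{d\in\mathrm{Next}(abc)}\langle\downarrow\rangle d&\text{if $abc$ is universal},\\[4pt]
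\bigvee_{d\in\mathrm{Next}(abc)}\langle\downarrow\rangle d&\text{otherwise},\end{cases}$$

where an empty conjunction is true and an empty disjunction is false. Define

$$\boxed{\ \varphi_x=\langle\overline I\rangle\top\ \wedge\ [\downarrow^*]\bigwedge_{abc\in\Gamma^3}\bigl[\,\overline{abc};(\downarrow;\gamma?)^{m-3}\,\bigr]\theta_{abc}\ }$$

with the power written out as a repeated composition. This formula is downward core and is computable from $x$ in logarithmic space. Its second conjunct says that $\theta_{abc}$ holds at the end of every downward path of $m$ nodes, all labelled in $\Gamma$, that begins with $abc$.

**Lemma 3.**

1. *If any tree satisfies $\varphi_x$, then $M$ accepts $x$.*
2. *Every transcript satisfies $\varphi_x$, and still does after attaching subtrees that have no labels in $\Gamma$.*

*Proof.* For part 1, the first conjunct provides a path from the root spelling $I$. Select this path. From its last node onwards, the second conjunct provides, at each selected node, the children that the transcript rule requires. Select those and continue. Since the tree is finite, the selected nodes form a transcript.

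For part 2, the initial path witnesses the first conjunct. A downward path of $m$ nodes labelled in $\Gamma$ lies within the transcript. Its last node obeys the transcript rule and therefore satisfies the required $\theta_{abc}$. ∎

### Proof of the lower bounds

In each case take a complete language for the class, and fix a machine $M$ for it of the kind shown below. The letters $A,B,C$ range over $\Gamma$, except that in (d) they also range over one new symbol $Z$. The only terminal is a new symbol $\bullet$. The axiom is $\#$, or $\#_1$ in (b).

| | Class | Machine | Productions | $w$ |
|---|---|---|---|---|
| (a) | EXPTIME | alternating, polynomial space | $A\to BC$, $A\to B$, $A\to\varepsilon$ | $\varepsilon$ |
| (b) | PSPACE | alternating, polynomial time | $A_i\to B_{i+1}C_{i+1}$ and $A_i\to B_{i+1}$ for $1\le i<h$; $A_i\to\varepsilon$ for $1\le i\le h$ | $\varepsilon$ |
| (c) | PSPACE | nondeterministic, polynomial space | $A\to B$, $A\to\bullet$ | $\bullet$ |
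| (d) | NP | nondeterministic, polynomial time | $A\to\bullet B$, $A\to\bullet$ | $\bullet^h$ |

The formula is $\varphi_x$. In (b), replace each atom $A$ by $\bigvee_{i=1}^hA_i$, so that the formula ignores the indices.

If some parse tree satisfies the formula, then $M$ accepts $x$ by Lemma 3(1), after erasing the indices in (b).

Conversely, suppose that $M$ accepts $x$. Turn a transcript into a parse tree of $w$ as follows.

- **(a)** Attach an $\mathsf e$-leaf below every leaf.
- **(b)** Index each node by its level, starting from 1, and then do the same.
- **(c)** Attach a $\bullet$-leaf below the only leaf.
- **(d)** Extend the path to exactly $h$ nodes using the label $Z$, and give each of these nodes a first child labelled $\bullet$.

By Lemma 3(2), this parse tree satisfies the formula.

Grammar (b) is acyclic because indices increase. Grammars (c) and (d) are ε-free, and (d) is acyclic because every production creates a terminal. The grammar is independent of $x$ in (a), (c) and (d), and the word is independent of $x$ in (a), (b) and (c). All instances are computable in logarithmic space. This completes the proof of the theorem. ∎

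## 4. The two companion results

*PDL recognition* takes a formula $\varphi$, a word $w$ and a label $r$, over a given finite set of labels. It asks whether $\varphi$ is satisfied by a tree whose root is labelled $r$ and whose leaf labels spell $w$. No leaf has empty yield in this problem.

**Corollary 4 ([4]).** *PDL recognition is PSPACE-complete. It is hard even for fixed $w$ and downward core formulas.*

*Proof.* Let $n=|w|$. If $n=0$, the answer is no. Otherwise take the automaton with states $(i,j)$ for $0\le i<j\le n$ and start state $(0,n)$. Give it a rule $((i,j),a,q_1,q_2)$ whenever, for some $\ell$ with $i<\ell\le j$, both of the following hold.

- Either $q_1=(i,\ell)$, or $q_1=\mathrm{nil}$ and $w(i,\ell]=a$.
- Either $\ell<j$ and $q_2=(\ell,j)$, or $\ell=j$ and $q_2=\mathrm{nil}$.

It accepts exactly the trees whose leaves spell $w$, and these have $n$ leaves. Apply Lemma 2(2) to the formula $r\wedge\varphi$.

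For hardness, take the machine of case (c), the formula $\varphi_x$, the word $\bullet$ and the root label $\#$. Both directions follow from Lemma 3 as before. ∎

A *DTD* specifies a root label and, for each label $A$, an NFA $\mathcal N_A$, which we may take to have no empty transitions. Its trees are those with the given root label in which the children of every $A$-labelled node spell a word accepted by $\mathcal N_A$. It is *non-recursive* if no label can derive, in one or more steps, a word containing that label.

**Corollary 5 ([4], with the lower bound from [3]).** *Deciding whether some tree of a given non-recursive DTD satisfies a given PDL formula is PSPACE-complete.*

*Proof.* Add one more NFA, accepting only the one-letter word formed by the root label. Build a tree automaton on the disjoint union of the state sets of all these NFAs, starting in the initial state of the added one. For each NFA transition $p\xrightarrow{A}p'$, include the rules $(p,A,q_1,q_2)$ such that:

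- $q_1$ is an initial state of $\mathcal N_A$, or is nil provided $\mathcal N_A$ accepts the empty word;
- $q_2$ is $p'$, or is nil provided $p'$ is final.

This automaton accepts exactly the trees of the DTD. No label repeats on a branch, so their height is at most the number of labels. Apply Lemma 2(2).

For hardness, read grammar (b) as a non-recursive DTD and use the formula of case (b). Every indexed transcript is a tree of this DTD, so Lemma 3 again gives both directions. ∎

## References

1. L. Afanasiev, P. Blackburn, I. Dimitriou, B. Gaiffe, E. Goris, M. Marx and M. de Rijke. PDL for ordered trees. *Journal of Applied Non-Classical Logics* 15(2), 2005.
2. S. Benaim, M. Benedikt, R. Lenhardt and J. Worrell. Controlling the depth, size, and number of subtrees for two-variable logic on trees. arXiv:1304.6925, 2013.
3. M. Benedikt, W. Fan and F. Geerts. XPath satisfiability in the presence of DTDs. *Journal of the ACM* 55(2), 2008.
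4. A. Boral and S. Schmitz. Model-checking parse trees. *LICS 2013*, 153–162. arXiv:1211.5256.
5. D. Calvanese, G. De Giacomo, M. Lenzerini and M. Y. Vardi. An automata-theoretic approach to Regular XPath. *DBPL 2009*. See also arXiv:1509.08979.
6. B. ten Cate and C. Lutz. The complexity of query containment in expressive fragments of XPath 2.0. *PODS 2007*.
7. A. K. Chandra, D. C. Kozen and L. J. Stockmeyer. Alternation. *Journal of the ACM* 28(1), 1981.
8. M. J. Fischer and R. E. Ladner. Propositional dynamic logic of regular programs. *Journal of Computer and System Sciences* 18(2), 1979.
9. S. Göller, M. Lohrey and C. Lutz. PDL with intersection and converse: satisfiability and infinite-state model checking. *Journal of Symbolic Logic* 74(1), 2009.
10. L. Libkin and C. Sirangelo. Reasoning about XML with temporal logics and automata. *Journal of Applied Logic* 8(2), 2010.
11. A. R. Meyer and L. J. Stockmeyer. The equivalence problem for regular expressions with squaring requires exponential space. *13th Symposium on Switching and Automata Theory*, 1972.
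12. W. J. Savitch. Relationships between nondeterministic and deterministic tape complexities. *Journal of Computer and System Sciences* 4(2), 1970.
13. O. Serre. Parity games played on transition graphs of one-counter processes. *FoSSaCS 2006*.
14. J. C. Shepherdson. The reduction of two-way automata to one-way automata. *IBM Journal of Research and Development* 3(2), 1959.
15. M. Y. Vardi. Reasoning about the past with two-way automata. *ICALP 1998*.
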